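\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\epsp}{\ensuremath{\epsilon^\prime}}

\title{Isospin breaking in $\epsilon^\prime/\epsilon$ --\\ Finite-volume formulae with all photons included}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent The isospin-breaking error on the lattice prediction of $\epsp/\epsilon$ is twice the experimental error. Existing lattice proposals target the terms enhanced by the $\Delta I=1/2$ rule, and omit low-energy photons in order to avoid $\pi\pi\gamma$ states. We lift both restrictions. Using a complex photon mass, we express the enhanced correction, with no photon omitted, through finite-volume QCD matrix elements. The error falls faster than any prescribed power of the box size, and no three-body formalism is needed. For a heavy photon, we then give $\epsp$ to all orders in isospin breaking as a closed function of three finite-volume ratios, with no Lellouch--L\"uscher factor, phase shift or mixing angle. We finally derive the photon-mass dependence needed in moderate volumes. The results are analytic, and no new numerical prediction is made.
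\end{abstract}

\section{Introduction}

\noindent Direct CP violation in $K\to\pi\pi$ is suppressed by the ratio $\omega\approx1/22$ of the $I=2$ and $I=0$ amplitudes. Percent-level isospin breaking can therefore change it by tens of percent. The CKM2021 summary of rare decays~\cite{WG3} quotes the lattice result~\cite{RBC}
\be
\label{eq:rbc}
{\rm Re}(\epsp/\epsilon)=21.7(2.6)(6.2)(5.0)\times10^{-4}~,
\ee
against a measured $16.6(2.3)\times10^{-4}$. The last error is a chiral perturbation theory (ChPT) estimate~\cite{CGPR} of the effects of QED and of $m_d-m_u$. Ref.~\cite{WG3} lists their calculation as the next lattice task.

The obstacle is that the Lellouch--L\"uscher relation~\cite{LL} assumes short-range forces and two-body states. Christ and Feng~\cite{CF} proposed a treatment of the Coulomb potential, developed in Ref.~\cite{CFKN}. They noted that their method leaves the $I=0,2$ mixing angle undetermined, which matters for the terms not enhanced by $1/\omega$. The state of the art is the work of Christ and Lundstrum~\cite{CL}. They point out that the correction to $\epsp$ is infrared finite, but involves three-body finite-volume effects from $\pi\pi\gamma$ states. They avoid these by omitting low-energy photons, and argue that the resulting error is negligible.

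In the following we go beyond this work in three ways.
\begin{itemize}
\item In Sec.~\ref{sec:soft} we include all photons. The enhanced correction, with its absorptive part, becomes a controlled large-volume limit, eq.~(\ref{eq:main}), with no input from ChPT.
\item In Sec.~\ref{sec:three} we include the unenhanced terms, through eq.~(\ref{eq:three}). The mixing angle is not needed.
\item In Sec.~\ref{sec:chpt} we show that five heavy photon masses determine the enhanced correction up to $O(e^2p^6)$. The omission of low-energy photons is an $O(e^2p^4)$ effect.
\end{itemize}
As is standard for finite-volume formulae, the derivations in Secs.~\ref{sec:soft} and~\ref{sec:three} hold to all orders in a generic relativistic effective theory of hadrons.

\section{\boldmath Isospin breaking in $\epsp$}
\label{sec:def}

\noindent We write the parity-violating $\Delta S=1$ Hamiltonian as $H_z+iH_y$, where $H_z$ and $H_y$ are real combinations of the usual four-quark operators. For $f=+-,\,00$ let
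\be
A_f[O]=\langle(\pi\pi)_f,{\rm out}|O(0)|K^0\rangle~,\quad Z_f=A_f[H_z]~,\quad Y_f=A_f[H_y]~,\quad \xi_f=Y_f/Z_f~.
\ee
To first order in CP violation one has $\eta_f=\bar\epsilon+i\xi_f$, with $\bar\epsilon$ independent of $f$. Define $A_0=(2A_{+-}+A_{00})/3$ and $A_2=\sqrt2\,(A_{+-}-A_{00})/3$, and likewise $Z_I$ and $Y_I$. Then, whether or not isospin is conserved,
\be
\label{eq:eps}
\epsp=\frac i3\,(\xi_{+-}-\xi_{00})=\frac i{\sqrt2}\,\frac{Y_2Z_0-Y_0Z_2}{Z_{+-}Z_{00}}~.
\ee
As usual, $\epsp$ refers to the non-radiative amplitudes. We give the photon a mass $M$, as done for lattice spectroscopy in Ref.~\cite{QEDM}. The quark masses and counterterms are held fixed when $M$ varies. As $M\to0$, the divergence of each amplitude is a factor that depends only on the external particles~\cite{YFS}, and it cancels in $\xi_f$.

Let $\kappa$ count powers of $\alpha$ and $m_d-m_u$, and let superscripts $(0)$ and $(1)$ denote the order in $\kappa$. Electroweak penguins are kept at zeroth order, as in eq.~(\ref{eq:rbc}). In terms of the phase shifts $\delta_I$ one has $Z_2^{(0)}/Z_0^{(0)}=\omega\, e^{i(\delta_2-\delta_0)}$. We denote by $H^8_{z,y}$ the $(8_L,1_R)$ parts of $H_{z,y}$, and count the remaining operators as $O(\omega)$. In the spirit of the Wu--Yang phase convention~\cite{WY}, we introduce
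\be
\label{eq:null}
N=H^8_y-\xi H^8_z~,\qquad \xi=A_0^{(0)}[H^8_y]\big/A_0^{(0)}[H^8_z]~.
\ee
The real number $\xi$ comes from the isospin-symmetric calculation. The operator $N$ has $\Delta I=1/2$, and its on-shell $I=0$ amplitude is zero by construction. Hence $A^{(0)}_f[N]=0$ in both channels.

The enhanced correction is the $O(\kappa)$ term that survives when the $O(\omega)$ operators are switched off. The numerator in eq.~(\ref{eq:eps}) is then $A_2[N]Z_0-A_0[N]Z_2$, where $A_2[N]$, $A_0[N]$ and $Z_2$ are all $O(\kappa)$. The denominator is $Z_0^2+O(\kappa)$. It follows that
\be
\label{eq:enh}
\epsp=\epsp_{\rm iso}+\frac{i\,\omega}{\sqrt2}\,e^{i(\delta_2-\delta_0)}\,\tau+O(\xi\kappa\omega,\,\xi\kappa^2)~,\qquad
\tau(M)=\frac{A_2^{(1)}[N]}{Z_2^{(0)}}~,
\ee
where $\epsp_{\rm iso}$ is the zeroth-order result and $\tau\equiv\tau(0)$. The limit exists because the infrared divergence multiplies $A_f^{(0)}[N]$. Neither the isolation of the enhanced terms nor their finiteness is claimed as new, see Refs.~\cite{CGPR,CF,CL}. Eq.~(\ref{eq:enh}) puts them in the form that we need.

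\section{Low-energy photons in a finite volume}
\label{sec:soft}

\subsection{\boldmath A finite-volume formula for $\tau$}

\noindent Let $H_0$ be the isospin-symmetric QCD Hamiltonian in a periodic box of side $L$, and $|K\rangle$ the kaon at rest. We choose $L$ so that an $I=2$ two-pion level $|n\rangle$, at rest and in the cubic representation $A_1^+$, has energy $m_K$. The level must be non-degenerate in its symmetry sector and must couple to the $S$ wave, as in any use of Ref.~\cite{LL}. When $L\to\infty$ we take levels for which the gaps and this coupling are no smaller than inverse powers of $L$.

A hat denotes the spatial integral of an operator. For $\vec k\in(2\pi/L)\mathbb Z^3$, let $j^\mu_k$ be the Fourier component of the electromagnetic current, and set
\be
E_k=\sqrt{\vec k^{\,2}+M^2}~,\qquad R_k=\frac1{m_K-E_k-H_0}~,\qquad R=\frac1{m_K-H_0}~.
\ee
Here ${\rm Re}\,E_k>0$, and $|n\rangle$ and $|K\rangle$ are omitted from $R$. Let $V$ be the local first-order perturbation, made of the $m_d-m_u$ term and the $O(e^2)$ contact terms and counterterms. Let $\delta N$ be the $O(e^2)$ counterterm of $N$. Since $\langle n|\hat N|K\rangle=0$, energy shifts and normalizations drop out, and perturbation theory gives the first-order matrix element
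\begin{align}
T_L&=\langle n|\Big[\,\delta\hat N+WR\hat N+\hat NRW-\sum_k\frac{e^2}{2E_kL^3}\,j_{k\mu}^\dagger R_k\hat NR_k\,j_k^\mu\Big]|K\rangle~,\label{eq:TL}\\
W&=V-\sum_k\frac{e^2}{2E_kL^3}\,j_{k\mu}^\dagger R_k\,j_k^\mu~.\nonumber
\end{align}
We use eq.~(\ref{eq:TL}) also for complex $M$, and define $\tau_L(M)=T_L/\langle n|\hat H_z|K\rangle$.

This quantity is accessible in Euclidean time. If $\Pi$ projects on the states with $H_0\le m_K$, then
\be
R_k=\Pi R_k-\int_0^\infty dt\;e^{-t(H_0+E_k-m_K)}(1-\Pi)~,
\ee
and similarly for $R$. The integrals converge, and $\Pi$ has finite rank. One thus needs integrated QCD correlators, together with the energies and matrix elements of finitely many states, as for $\Delta m_K$~\cite{DMK}. No Laplace transform has to be inverted. The mass $M$ enters only through known weights, so the action stays real.

Our first result is
\be
\label{eq:fv}
\tau_L(M)=\tau(M)+O(e^{-\mu L})~.
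\ee
It holds for real $M>m_K-2m_\pi$. It also holds for $M^2=-i\eta$ with $\eta>0$ arbitrarily small, and then $\mu\ge c\,\eta/m_K$ for a constant $c>0$. Powers of $L$ and $1/\eta$ in front of the exponential are understood. No truncation in partial waves is made.

To reach the massless photon, fix an integer $\nu\ge2$ and define weights $c_r$ by
\be
\label{eq:P}
P(x)=\prod_{j=1}^{\nu-1}\left(\frac{x-2^{-j}}{1-2^{-j}}\right)^{2}=\sum_{r=0}^{2\nu-2}c_r\,x^r~.
\ee
Take $M_L^2=-iC\,m_K\ln(m_KL)/L$, with a sufficiently large constant $C$ that depends on $\nu$. Then
\be
\label{eq:main}
\tau=\sum_r c_r\,\tau_L(2^{-r}M_L)+O\big(L^{-\nu/2}\ln^{1+\nu/2}L\big)~.
\ee
The idea of keeping a finite imaginary part while $L\to\infty$ is borrowed from spectral methods~\cite{HMR}. Here it is applied to the photon line alone, and the pions remain exact finite-volume states. The next three subsections derive eqs.~(\ref{eq:fv}) and~(\ref{eq:main}).

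\subsection{Absence of three-body effects}
\label{sec:no3}

\noindent We start from the two-particle formula of Refs.~\cite{KSS,HS,BHW}. Let $H$ be the full Hamiltonian, $O$ a local weak operator, and $\sigma$ a two-pion interpolator at rest, which we take to be even under $P$, $C$ and $G$ and to have $I=2$. Then
\be
\label{eq:kss}
\langle0|\sigma\,(E-H)^{-1}\hat O|K\rangle=C_\infty(E)-B^TX\!A+O(e^{-\mu L})~,\qquad X=F\,(1+{\cal M}F)^{-1}~.
\ee
The vectors and matrices carry channel and partial-wave indices. ${\cal M}$ is the scattering amplitude and $F(E,L)$ is a known kinematic matrix. The vector $A(E)$ is the $K\to\pi\pi$ amplitude of $O$ at two-pion energy $E$, and is purely $S$-wave. The vector $B$ does not depend on $O$, and $C_\infty$ has no poles.

The derivation of eq.~(\ref{eq:kss}) has two steps. First, momentum sums are replaced by integrals wherever the summand is analytic in a strip of width $\mu$. This leaves only the two-pion cuts, which are then summed algebraically. Hermiticity is not used. To extend the formula to first order in $\kappa$, at $E\approx m_K$, we thus only have to examine the other energy denominators of time-ordered perturbation theory.

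{\em Denominators with a photon.} These have the form $D-E_k$, with $D$ real and $D\le E$. For $M^2=-i\eta$ one has $2\,{\rm Re}E_k\,{\rm Im}E_k=-\eta$. If ${\rm Re}E_k\le2m_K$, then $|D-E_k|\ge\eta/(4m_K)$. Otherwise $|D-E_k|$ is at least of order $m_K$. Now give a loop momentum an imaginary part of size $\mu\ll\min(\sqrt\eta,m_\pi)$. Each energy changes by $O(\mu)$, because $|\vec k|\le|E_k|$. For $\mu=c\,\eta/m_K$ with $c$ small, no such denominator vanishes. By Poisson summation, the $\pi\pi\gamma$ and $\pi\pi\pi\gamma$ cuts then cause only $O(e^{-\mu L})$ effects.

For real $M>m_K-2m_\pi$, the only states with one photon below $m_K$ are $\gamma$ and $\pi^0\gamma$. They are $C$-odd and do not connect to $\sigma$.

{\em Denominators without a photon.} The only new singularity is the three-pion cut, as $3m_\pi<m_K<4m_\pi$. Since $\sigma$ is $G$-even, the isospin-breaking insertion must lie between this cut and $\sigma$. On the kaon side, the earliest such cut is therefore preceded by an isospin-symmetric $K\to3\pi$ amplitude. For a parity-violating operator this amplitude is odd under reversal of the three momenta. But the momenta are coplanar, so their reversal is a rotation. The amplitude vanishes, and the cut is absent.

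Eq.~(\ref{eq:kss}) therefore holds to first order in $\kappa$ for both choices of $M$.

\subsection{Cancellation of two-body effects}

\noindent We set $O=N$ and compare the poles at $E=m_K$ on the two sides of eq.~(\ref{eq:kss}). On the left, the first-order residue is $\langle0|\sigma|n\rangle\,T_L$. On the right, the first-order terms that can have a pole are, up to a sign,
\be
B^{(1)T}X^{(0)}A^{(0)}+B^{(0)T}X^{(1)}A^{(0)}+B^{(0)T}X^{(0)}A^{(1)}~.
\ee
The matrix $X^{(0)}$ is diagonal in isospin. Its $I=2$ block has a simple pole and its $I=0$ block is regular. The vector $B^{(0)}$ has $I=2$. By eq.~(\ref{eq:null}), $A^{(0)}$ has $I=0$ and is $O(E-m_K)$.

The first term involves only the $I=0$ block and is regular. In the second term we use
\be
X^{(1)}=(1+F{\cal M})^{-1}F^{(1)}(1+{\cal M}F)^{-1}-X{\cal M}^{(1)}X~,
\ee
where unlabelled matrices are of zeroth order. The block connecting $I=0$ to $I=2$ contains one singular factor, so its pole is simple and is cancelled by the zero of $A^{(0)}$. This removes the effect of the pion mass splitting on $F$, and that of photon exchange on ${\cal M}$ in every partial wave.

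The third term has residue $\lambda\,A_2^{(1)}[N]$, with a factor $\lambda$ that does not depend on the weak operator. The same comparison at zeroth order for $O=H_z$ gives $\langle0|\sigma|n\rangle\langle n|\hat H_z|K\rangle=\lambda Z_2^{(0)}$. The ratio of the two relations is eq.~(\ref{eq:fv}).

\subsection{The massless limit}

\noindent In infinite volume, the $M$ dependence of $\tau(M)$ comes from one photon loop attached to a QCD amplitude with two currents. The Feynman prescription corresponds to ${\rm Im}\,M^2<0$, so $M^2=-i\eta$ approaches the physical point from the correct side. We expand the loop by regions~\cite{BS} in $d=4-2\varepsilon$ dimensions. The hard region gives a Taylor series in $M^2$.

For photon momenta $k\sim M$, the QCD amplitude consists of the external-leg poles $1/(k^2\pm2p\cdot k)$, with coefficients that have Taylor expansions in $k$, and of a regular part~\cite{Low}. Internal pion loops add no singularity at $k=0$. Indeed $m_K$ is not at a threshold, and pions that leave a point with different velocities do not meet again~\cite{CN}.

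The soft region thus consists of one-loop eikonal integrals with timelike velocities. Each is an integer power of $M$ times $M^{-2\varepsilon}$, with at most a simple pole in $\varepsilon$. The leading ones, of order $M^0$, are the universal factors of Ref.~\cite{YFS}. They multiply $A^{(0)}_f[N]=0$. We obtain the asymptotic series
\be
\label{eq:asy}
\tau(M)\sim\tau+\sum_{j\ge1}M^j\,(a_j+b_j\ln M)~.
\ee

In the combination $\sum_rc_r\,\tau(2^{-r}M)$, the constant is multiplied by $P(1)=1$. The term of order $j$ becomes
\be
M^j\left[(a_j+b_j\ln M)\,P(2^{-j})-b_j\,2^{-j}P^\prime(2^{-j})\ln2\right]~.
\ee
This vanishes for $j<\nu$, because $P$ has double zeros at these points. The remainder is $O(|M|^\nu\ln|M|)$, which for $M=M_L$ is the error quoted in eq.~(\ref{eq:main}). By eq.~(\ref{eq:fv}), replacing $\tau$ with $\tau_L$ costs a fixed power of $L$ times $(m_KL)^{-c\,C\,4^{2-2\nu}}$. For large $C$ this is smaller than the remainder, and eq.~(\ref{eq:main}) follows.

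\subsection{The charged kaon}

\noindent Eq.~(\ref{eq:rbc}) uses the measured $I=2$ amplitude, whereas $\epsp_{\rm iso}$ contains $Z_2^{(0)}$. The same method relates the two. The zeroth-order $K^+\to\pi^+\pi^0$ amplitude of $H_z^8$ vanishes by isospin, and the derivation for complex $M$ used no other property of $N$ beyond its being parity violating. Replacing $N$, $K^0$ and $|n\rangle$ with $H_z^8$, $K^+$ and the $\pi^+\pi^0$ level thus gives a ratio $\tau_+$. Up to unenhanced terms,
\be
\tfrac23A(K^+\to\pi^+\pi^0)=Z_2^{(0)}(1+\tau_+)~.
\ee
As a check, consider the lowest-order amplitudes in eq.~(19) of Ref.~\cite{CGPR}. The octet coupling of $N$ is zero at this order, so $\pi^0$--$\eta$ mixing drops out of $\tau$. It reappears in $\tau_+$ as $2\sqrt2\,\varepsilon^{(2)}/(3\sqrt3\,\omega)\approx0.14$, for a mixing angle $\varepsilon^{(2)}=0.0114$. This is the familiar lowest-order correction.

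\section{\boldmath $\epsp$ from three finite-volume ratios}
\label{sec:three}

\noindent The unenhanced terms depend on how the two channels mix, and with isospin-symmetric boundary conditions the first-order spectrum does not fix the mixing angle~\cite{CF}. We now show that $\epsp$ can be obtained without it.

We take a real $M>m_K/2$ and work to all orders in $\kappa$. The only $C$-even states below $m_K$, apart from the vacuum and the $\pi^0$, then have two or three pions. We neglect angular momenta $\ell\ge4$, as is customary in $K\to\pi\pi$ calculations. This also removes the three-pion states, which cannot have $J^P=0^+$. Eq.~(\ref{eq:kss}) applies with two $S$-wave channels.

Consider three boxes $a=1,2,3$, each tuned so that an $A_1^+$ level $|a\rangle$ of the full theory has energy $m_K$. The first two are periodic, and their levels reduce to $I=0$ and $I=2$ levels as $\kappa\to0$. In the third, the valence and sea $u$ quarks are antiperiodic in all three directions. Twisting as a means of separating coupled channels goes back to Ref.~\cite{BLMR}. Our choice makes $\pi^\pm$ antiperiodic and leaves $\pi^0$, $K^0$ and the weak operators periodic. It preserves electric charge, $C$ and cubic symmetry.

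In each box we need one ratio and two kinematic phases,
\be
\zeta_a=\frac{\langle a|\hat H_y|K\rangle}{\langle a|\hat H_z|K\rangle}~,\qquad x_{a,f}=e^{2i\phi_f}~,\qquad
\cot\phi_f=-\frac1{2\pi^2q_f}\sum_{\vec l}\frac1{\vec l^{\;2}-q_f^2}~.
\ee
Here $q_f=p_fL/2\pi$, with $p_f$ the pion momentum in channel $f$. The sum is regulated as in Ref.~\cite{Luscher}. It runs over $\mathbb Z^3$, shifted by $(\frac12,\frac12,\frac12)$ for antiperiodic pions. Our second result is that, up to exponentially small terms,
\be
\label{eq:three}
\epsp(M)=\frac i3\,(D_{00}-D_{+-})~,\qquad
D_f=\frac{\det\,(\zeta_a,\;x_{a,f},\;x_{a,f}\zeta_a)}{\det\,(1,\;x_{a,f},\;x_{a,f}\zeta_a)}~,
\ee
where $a$ labels the rows of the $3\times3$ determinants.

To derive it, label the channels $+-$ and $00$ by $1$ and $2$, and absorb phase-space factors into the amplitudes. This leaves $\xi_f$ unchanged. One then has ${\cal M}=(S-1)/2i$ and $F=i+\cot\phi$, with $\phi={\rm diag}(\phi_1,\phi_2)$, so that
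\be
X=2i\,\big(S-e^{-2i\phi}\big)^{-1}~.
\ee
The matrix $S$ is symmetric, and $S_{12}\ne0$ because $\delta_0-\delta_2$ is not a multiple of $\pi$. At a level, $S-e^{-2i\phi}$ thus has a single null vector $v$, and the residue of $X$ is proportional to $vv^T$. Eq.~(\ref{eq:kss}) gives $\zeta=v^TY/v^TZ$.

The first row of the null equation yields $v\propto(S_{12}\,x,\;1-S_{11}\,x)$, with $x=e^{2i\phi_1}$. Therefore
\be
\label{eq:mob}
\zeta=\frac{\xi_{00}+\beta x}{1+\gamma x}~,\qquad
\beta=\frac{S_{12}Y_{+-}-S_{11}Y_{00}}{Z_{00}}~,\qquad
\gamma=\frac{S_{12}Z_{+-}-S_{11}Z_{00}}{Z_{00}}~.
\ee
The three constants are infinite-volume quantities at $E=m_K$, so they are common to all boxes. The equations $\zeta_a=\xi_{00}+\beta x_a-\gamma x_a\zeta_a$ are linear in them, and Cramer's rule gives $\xi_{00}=D_{+-}$. Exchanging the channels gives $\xi_{+-}=D_{00}$. Eq.~(\ref{eq:three}) then follows from eq.~(\ref{eq:eps}).

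It remains to check the denominator. Using eq.~(\ref{eq:mob}), it reduces to a Vandermonde determinant,
\be
\det\,(1,x_a,x_a\zeta_a)=S_{12}\,\frac{Z_{+-}}{Z_{00}}\,(\xi_{+-}-\xi_{00})\,\frac{\prod_{a<b}(x_b-x_a)}{\prod_a(1+\gamma x_a)}~.
\ee
If $\epsp=0$, the three $\zeta_a$ simply coincide. Otherwise we need distinct $x_a$. Either phase determines $v$, and $v$ determines both phases. Two boxes therefore agree in both phases or in neither. For $\kappa\to0$, the first two have $\phi_1=\phi_2=-\delta_0$ and $\phi_1=\phi_2=-\delta_2$ modulo $\pi$. Any level of the third box with $\phi_1\ne\phi_2$, which is the generic case, differs from both. A third periodic box would not, which is why the twist is needed.

\section{Photon-mass dependence in ChPT}
\label{sec:chpt}

\noindent Eq.~(\ref{eq:three}) needs a heavy photon. In moderate volumes a heavy photon is also the natural choice in eq.~(\ref{eq:fv}). The limit $M\to0$ can then be taken by combining several masses, in the manner of Pauli--Villars propagators~\cite{PV}. We derive the required $M$ dependence in three-flavour ChPT~\cite{CGPR,CENP}, counting $M=O(p)$.

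The low-energy constants arise from the hard region and are polynomials in $M^2$. Any other dependence on $M$ comes from explicit photon loops. We remove the weak mass term by the usual field redefinition~\cite{KMW}. A one-loop graph with a photon then involves one local, gauge-invariant $K^0\pi\pi$ vertex, in which we include tadpoles attached to a strong vertex.

Label the three fields $\varphi_1,\varphi_2,\varphi_3$. Integration by parts gives $2D_1\cdot D_2=D_3^2-D_1^2-D_2^2$, and commutators of covariant derivatives give $F_{\mu\nu}$. Any such vertex is therefore the sum of three pieces:
\begin{enumerate}
\item the operator $K^0\pi\pi$, multiplied by the tree amplitude;
\item operators proportional to $(D^2+m_i^2)\varphi_i$, which have no on-shell matrix elements;
\item operators with an explicit $F_{\mu\nu}$.
\end{enumerate}

\subsection{The complete correction}

\noindent The lowest-order vertices have at most two derivatives, so the third piece is absent. The photon loop then multiplies each tree amplitude by a factor that does not depend on the weak operator, and this factor cancels in $\xi_f$. Hence $\epsp(M)$ is linear in $M^2$, up to terms of order $e^2p^4$ in the amplitudes.

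Let $U(M)$ be the first-order part of eq.~(\ref{eq:three}) minus the term $\propto\tau(M)$ in eq.~(\ref{eq:enh}). Two heavy masses give
\be
\label{eq:full}
\epsp=\epsp_{\rm iso}+\frac{i\,\omega}{\sqrt2}\,e^{i(\delta_2-\delta_0)}\,\tau+\frac{M_2^2\,U(M_1)-M_1^2\,U(M_2)}{M_2^2-M_1^2}~.
\ee
This is the complete first-order result, up to terms that are both $O(e^2p^4)$ and unenhanced.

\subsection{The enhanced correction}

\noindent For $N$ we can go one order further. Its $O(p^2)$ coupling has to cancel the $O(p^4)$ terms in $A_0^{(0)}[N]$, and so itself counts as $O(p^2)$. Two-loop graphs with a photon therefore start at $O(e^2p^6)$. At $O(e^2p^4)$ the first piece vanishes by eq.~(\ref{eq:null}), and only the vertices
\be
F^{\mu\nu}F_{\mu\nu}\,\varphi_1\varphi_2\varphi_3~,\qquad F^{\mu\nu}\varphi_1D_\mu\varphi_2D_\nu\varphi_3
\ee
contribute. The low-energy part of their loops is what is lost when low-energy photons are omitted.

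Let $I(M^2)=\int_k1/(k^2-M^2)$. The first vertex gives a multiple of $M^2I(M^2)$. For the second, a photon that returns to the vertex gives an odd integrand, so the photon must end on a charged pion, of momentum $p$. If that field is undifferentiated, the loop is an antisymmetric tensor built from $p$ alone and vanishes. Otherwise the loop is proportional to $p^\nu$. Contracting with $p_\nu$ gives the numerator
\be
(k^\mu g^{\nu\rho}-k^\nu g^{\mu\rho})\,(p-k)_\mu\,(2p-k)_\rho\,p_\nu=2\big[(k\cdot p)^2-m_\pi^2k^2\big]~.
\ee
With $\Delta_1=k^2-M^2$ and $\Delta_2=k^2-2k\cdot p$, substituting $2k\cdot p=M^2+\Delta_1-\Delta_2$ yields
\be
\int_k\frac{4[(k\cdot p)^2-m_\pi^2k^2]}{\Delta_1\Delta_2}=M^2(M^2-4m_\pi^2)\int_k\frac1{\Delta_1\Delta_2}-M^2I(M^2)+(M^2-2m_\pi^2)\,I(m_\pi^2)~.
\ee
Only two non-polynomial functions of $M^2$ occur. Our third result is thus
\begin{align}
\tau(M)={}&\tau+d_1M^2+d_2M^4+d_3M^4\ln M^2\nonumber\\
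&+d_4\,M^2(M^2-4m_\pi^2)\int_0^1dx\,\ln\!\Big[x^2+(1-x)\frac{M^2}{m_\pi^2}\Big]+O(e^2p^6)~,\label{eq:five}
\end{align}
where the $d_i$ do not depend on $M$ and the order refers to $A_2^{(1)}[N]$.

The five functions are linearly independent, since the last is the only one with an $M^3$ term at small $M$. Five generic real masses above $m_K-2m_\pi$ therefore fix $\tau$ to this accuracy, and no low-energy constant has to be known. All five can be obtained from the same QCD correlators.

\section{Outstanding tasks}

\noindent The three results have different domains of validity. Eq.~(\ref{eq:main}) uses neither ChPT nor a truncation in partial waves, but it is an asymptotic statement. The number of states in $\Pi$ grows with $L$, and we have not determined the volumes at which the asymptotic rate sets in. Eq.~(\ref{eq:three}) neglects $\ell\ge4$, and eqs.~(\ref{eq:full}) and~(\ref{eq:five}) rely on chiral counting at the kaon mass. Both extrapolations in $M$ amplify statistical errors, by amounts that only a simulation can establish.

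The numerical effect of low-energy photons may well be as small as argued in Ref.~\cite{CL}. With the formulae above it can be calculated, along with the unenhanced terms. Replacing the last error in eq.~(\ref{eq:rbc}) with a number requires the lattice correlators themselves, which we have not computed.

\end{document}
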